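# A shift-register proof of Vorel's exponential synchronization bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vorel proved that shortest subset reset words of complete automata, and shortest careful reset words of partial automata, can be exponentially long even for strongly connected binary automata. We give a short direct proof of both statements. The usual counter is replaced by multiplication by a primitive element of a finite field. This operation has no carries, and the resulting automaton is analysed with two formulas.

## 1. Introduction

An *automaton* is a finite set $Q$ of states on which the letters of a finite alphabet act as partial maps, written $q\mapsto qa$. It is *binary* if there are two letters and *complete* if all the maps are total. It is *strongly connected* if every state can be taken to every state by some word.

For $P\subseteq Q$ and a word $w$, put $Pw=\{pw:p\in P\}$ if all the $pw$ are defined. Otherwise $Pw$ is undefined. The word $w$ *synchronizes* $P$ if $Pw$ is defined and is a singleton. A word that synchronizes $Q$ is a *careful reset word*.

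Over all **strongly connected binary** automata with at most $n$ states, let

- $\operatorname{car}(n)$ be the largest length of a shortest careful reset word, among the automata that have one;
- $\operatorname{sub}(n)$ be the largest length of a shortest word synchronizing $P$, among the **complete** automata and their synchronizable subsets $P$.

The main theorem of Vorel [9] states that, for infinitely many $n$,
$$\operatorname{sub}(n)\ge 2^{n/61}\qquad\text{and}\qquad \operatorname{car}(n)\ge 2^{n/36}.$$

### Previous work

Before Vorel's theorem, the best bound for two letters was Martyugin's $2^{\Omega(n/\log n)}$ [6]. Three approaches to exponential bounds are known.

1. **Vorel [9]** builds a four-letter automaton that runs a binary counter, with digits addressed through a de Bruijn sequence. Four reduction lemmas then yield the theorem.

2. **De Bondt, Don and Zantema [2]** simulate a string rewriting system, bound the lengths of its derivations, and reduce the alphabet. They obtain $\operatorname{car}(n)=\Omega(2^{n/3}/n^{3/2})$. Building on this, **de Bondt [1]** obtains $\operatorname{sub}(n)=\Omega((3-\varepsilon)^{n/6})$.

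3. **Ryzhikov [8]** gives the simplest earlier proof that I know for careful reset words, with the bound $2^{(n-4)/3}$ for two letters. He decrements a counter in two phases, using a buffer for trailing zeros and control states to enforce the phases. The binary version needs a second buffer and an argument that surplus shifts create no shortcuts. His theorem does not assert strong connectivity and does not cover subsets of complete automata.

### What is new

We give a new proof of both parts of Vorel's theorem, in the following stronger form.

**Theorem 1.** For every $m\ge2$,
$$\operatorname{car}(6m+3)\ge 2^m-1\qquad\text{and}\qquad \operatorname{sub}(12m+6)\ge 2^m-1 .$$

This gives Vorel's two bounds for every $n\ge30$. For $\operatorname{car}$, take $m=\lfloor (n-3)/6\rfloor$, so that $n\le 6m+8\le36(m-1)$. For $\operatorname{sub}$, take $m=\lfloor (n-6)/12\rfloor$, so that $n\le 12m+17\le61(m-1)$. In both cases use $2^m-1\ge2^{m-1}$.

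The new idea is to count multiplicatively, $1,\alpha,\alpha^2,\dots$, in a finite field. A single letter updates all digits at once. There are therefore no carries, buffers or partly updated values, and no shortcuts through such values to exclude. The automaton is binary and strongly connected as defined, so no reduction lemmas are needed. The only outside fact used is that a field of each prime power order exists and has a cyclic multiplicative group [4, Chapter 2].

The contribution is the proof: its exponents are better than Vorel's but weaker than those in [1, 2, 8]. As a by-product, Section 3 shows that the same idea reaches the optimal base $3^{1/3}$ with four letters.

Several ingredients are borrowed. Multiplication by $\alpha$ is the classical maximal-period linear feedback shift register [3]. Storing each digit as one occupied state is standard (see [8, Section 2.1]). So is using one letter to select an operation and the other to perform it (see [9, Lemma 6]). The twin states in Section 2.4 are an instance of Vorel's swap congruences.

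## 2. Proof of Theorem 1

### 2.1 The automaton

Let $F$ be the field with $2^m$ elements, and let $\alpha$ generate its multiplicative group. Then $F=\mathbb F_2(\alpha)$, so the minimal polynomial of $\alpha$ over $\mathbb F_2$ has the form $f=f_0+f_1t+\dots+f_mt^m$ with $f_m=1$. Every $v\in F$ is uniquely
$$v=v_0+v_1\alpha+\dots+v_{m-1}\alpha^{m-1},\qquad v_i\in\mathbb F_2 .$$
Put $v_m=0$ and read all indices modulo $m+1$. We have $\alpha v=\alpha v+v_{m-1}f(\alpha)$, and on the right the two terms in $\alpha^m$ cancel. Hence
$$(\alpha v)_{i+1}=v_i+v_{m-1}f_{i+1}\qquad\text{for all } i. \tag{1}$$

The states of the automaton $A$ are triples consisting of a *position* $i$, a *bit* $x$ and a *level* $c$:
$$Q=\{(i,x,c)\;:\; i\in\mathbb Z_{m+1},\ x\in\mathbb F_2,\ c\in\{0,1,2\},\ (i,x)\ne(m,1)\}.$$
There are $6m+3$ states. An element $v\in F$ is represented on level $c$ by the $(m+1)$-element set
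$$[v,c]=\{(i,v_i,c): i\in\mathbb Z_{m+1}\}.$$
Let $S=[1,0]$, and let $s_i$ be the state of $S$ in position $i$. The two letters act as follows, where levels $0$ and $1$ are also read as bits:
$$
(i,x,c)\,a=\begin{cases}(i,x,c-1)&\text{if } c>0,\\ s_{i+1}&\text{if } c=0,\end{cases}
$$
$$
(i,x,c)\,b=\begin{cases}(i+1,\;x+cf_{i+1},\;2)&\text{if } c<2\text{ and this triple is a state},\\ s_0&\text{if } (i,x,c)\in[\alpha^{-1},2],\\ \text{undefined}&\text{otherwise.}\end{cases}
$$

For $c<2$, the triple in the first line fails to be a state exactly when $i=m-1$ and $x\ne c$. Thus the level is a guess of the bit $v_{m-1}$, and $b$ is undefined when the guess is wrong. By the definitions and (1),
$$[v,2]\,a=[v,1],\qquad [v,1]\,a=[v,0],\qquad [v,0]\,a=S, \tag{2}$$
$$
[v,c]\,b=\begin{cases}[\alpha v,2]&\text{if } c<2\text{ and } c=v_{m-1},\\ \{s_0\}&\text{if } c=2\text{ and } v=\alpha^{-1},\\ \text{undefined}&\text{otherwise.}\end{cases} \tag{3}
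$$

### 2.2 The images of $S$

**Lemma 2.**

(a) The set $\{s_0\}$ and every set $[v,c]$ with $v\neq0$ have the form $Sw$.

(b) If $|w|<2^m-1$ and $Sw$ is defined, then $Sw=[\alpha^k,c]$ for some level $c$ and some $0\le k\le|w|$. In particular, $Sw$ is not a singleton.

*Proof.* (a) Since $m\ge2$, we have $Sb=[\alpha,2]$. One of the words $ab$, $aab$ takes $[v,2]$ to $[\alpha v,2]$. As $\alpha$ is a generator, we reach every $[v,2]$ with $v\ne0$. The letter $a$ then gives the lower levels, and $[\alpha^{-1},2]\,b=\{s_0\}$.

(b) We start at $S=[\alpha^0,0]$. By (2) and (3), each letter keeps the exponent $k$, resets it to $0$, or increases it by $1$, unless the second case of (3) applies. That case requires $\alpha^k=\alpha^{-1}$, hence $k\ge 2^m-2$. So it cannot occur within the first $2^m-2$ letters. ∎

### 2.3 Careful synchronization

We have $Qa^3=S$, so $A$ has a careful reset word by Lemma 2(a). Every such word synchronizes $S$, so it has length at least $2^m-1$ by Lemma 2(b).

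It remains to check strong connectivity. Since $Qa^3=S$ and $a$ permutes $S$ cyclically, every state reaches every state of $S$. Conversely, since $m\ge2$, every state lies in some $[v,c]$ with $v\neq0$. By Lemma 2(a), it is reachable from a state of $S$.

Hence $\operatorname{car}(6m+3)\ge2^m-1$.

### 2.4 Subset synchronization

The state $e_c=(m,0,c)$ belongs to $[v,c]$ for every $v$, and $e_cb$ is defined for each of the three levels $c$. Define a complete binary automaton $B$ on the $12m+6$ states $Q\times\{+,-\}$ by
$$
(q,\sigma)\,a=(qa,\sigma),\qquad
(q,\sigma)\,b=\begin{cases}(qb,\sigma)&\text{if } qb\text{ is defined},\\ (e_cb,-\sigma)&\text{otherwise, where } c\text{ is the level of } q.\end{cases}
$$
It consists of two copies of $A$, and the transitions that were undefined, such as $(m-1,1,0)\,b$, link the copies in both directions. So $B$ is strongly connected.

Call $(q,+)$ and $(q,-)$ *twins*. Both letters map each pair of twins onto a pair of twins, so no word merges twins.

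The set $S^+=S\times\{+\}$ is synchronized in $B$ by any word that synchronizes $S$ in $A$. Now let $|w|<2^m-1$. There are two cases.

- If $Sw$ is defined in $A$, then $S^+w=Sw\times\{+\}$. This is not a singleton, by Lemma 2(b).
- Otherwise write $w=ubu'$, where $Su$ is defined but $(Su)b$ is not. By Lemma 2(b), $Su=[v,c]$ for some $v$ and $c$. This set contains $e_c$ and a state on which $b$ is undefined. So $S^+ub$ contains the twins $(e_cb,+)$ and $(e_cb,-)$, and again $S^+w$ is not a singleton.

Hence $\operatorname{sub}(12m+6)\ge2^m-1$. This completes the proof of Theorem 1. ∎

**Example.** Let $m=3$ and $f=1+t+t^3$. The coordinates $v_0v_1v_2$ of $1,\alpha,\dots,\alpha^6=\alpha^{-1}$ are
$$100,\quad 010,\quad 001,\quad 110,\quad 011,\quad 111,\quad 101.$$
The word $aaa\cdot b\cdot aab\cdot ab\cdot aab\cdot ab\cdot ab\cdot b$ maps $Q$ onto $S$, runs through these values, and ends in $\{s_0\}$.

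## 3. A by-product: the optimal base with four letters

This section is not needed for Theorem 1.

Over any alphabet, a shortest careful reset word of an $n$-state automaton has length at most $3^{(1+o(1))n/3}$ (Rystsov [7]). Length $\Omega(3^{n/3})$ is attained with linearly many letters (Martyugin [5]). For synchronizing a subset of a binary partial automaton, de Bondt [1] obtains $\Omega((3-\varepsilon)^{n/3})$. To my knowledge, the bound $\Omega(3^{n/3})$ for careful reset words over a fixed alphabet is new.

**Proposition 3.** For every $m\ge2$ there is a strongly connected automaton with four letters and $3m+3$ states that has a careful reset word, but none shorter than $3^m-1$.

*Proof.* Let $\alpha$ generate the multiplicative group of the field with $3^m$ elements. Let $f\in\mathbb F_3[t]$ be its minimal polynomial, which is monic of degree $m$ and has $f_0\ne0$. Let $g\in\mathbb F_3[t]$ be the polynomial of degree less than $m$ with $g(\alpha)=\alpha^{-1}$.

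Take $Q=\mathbb Z_{m+1}\times\mathbb F_3$. For a polynomial $p=\sum_i p_it^i$ of degree at most $m$, put $[p]=\{(i,p_i):0\le i\le m\}$. The letters act on $(i,x)$ as follows:

- $r$ sends it to the state of $[1]$ in position $i$;
- $a$ sends it to $(i,x+f_i)$;
- $b$ sends it to $(i+1,x)$, but is undefined if $i=m$ and $x\neq0$;
- $d$ sends it to $(0,0)$ if $x=g_i$, and is undefined otherwise.

Thus $Qr=[p]r=[1]$ and $[p]a=[p+f]$. The set $[p]b$ is defined exactly when $p_m=0$, and then equals $[tp]$. The set $[p]d$ is defined exactly when $p=g$, and then equals $\{(0,0)\}$.

So the value $p(\alpha)$ is reset to $1$ by $r$, kept by $a$, and multiplied by $\alpha$ by $b$. A careful reset word synchronizes $[1]$. It must therefore contain $d$, and at least $3^m-2$ letters $b$ before its first $d$. This is the lower bound.

Conversely, let $\deg p<m$. Applying $b$ to $[p]$, and then $a$ at most twice to cancel the term in $t^m$, gives $[p']$ with $\deg p'<m$ and $p'(\alpha)=\alpha p(\alpha)$. Repeating this leads from $Qr=[1]$ to $[g]$, and $d$ then completes a careful reset word.

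Finally, this word takes every state to $(0,0)$. Since $f_0\ne0$, a power of $a$ takes $(0,0)$ to any $(0,x)$, and $b^i$ takes $(0,x)$ to $(i,x)$ for $0\le i\le m$. So the automaton is strongly connected. ∎

## References

1. M. de Bondt, *Subset synchronization of DFAs and PFAs, and some other results*, arXiv:1807.04661 (2018).
2. M. de Bondt, H. Don and H. Zantema, *Lower bounds for synchronizing word lengths in partial automata*, Int. J. Found. Comput. Sci. 30 (2019); arXiv:1801.10436.
3. S. W. Golomb, *Shift Register Sequences*, Holden-Day, 1967.
4. R. Lidl and H. Niederreiter, *Finite Fields*, 2nd ed., Cambridge University Press, 1997.
5. P. V. Martyugin, *A lower bound for the length of the shortest carefully synchronizing words*, Russian Mathematics 54 (2010).
6. P. V. Martyugin, *Careful synchronization of partial automata with restricted alphabets*, Proc. CSR 2013, LNCS 7913.
7. I. K. Rystsov, *Asymptotic estimate of the length of a diagnostic word for a finite automaton*, Cybernetics 16 (1980).
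8. A. Ryzhikov, *Careful synchronisation and the diameter of transformation semigroups with few generators*, arXiv:2506.13962 (2025).
9. V. Vorel, *Subset synchronization and careful synchronization of binary finite automata*, Int. J. Found. Comput. Sci. 27 (2016); arXiv:1403.3972.
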